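\documentclass[leqno,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\CMon}{\mathbf{CMon}}
\newcommand{\SLat}{\mathbf{SLat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mk}{\mathbf{Mk}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
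\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Lex}{Lex}

\title{Embedding theorems for prenormal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that commutative monoids play for prenormal categories the role that abelian groups play for abelian categories. A small pointed category with kernels and cokernels of kernels is semi-prenormal if and only if it has a faithful and conservative functor to commutative monoids which preserves kernels and short exact sequences. When the category is homological in the sense of Grandis, for instance Puppe-exact or quasi-abelian, the functor preserves all cokernels. If the monoids are equipped with operators and one predicate, the embedding can be made full and cokernel-preserving with no further hypothesis. We then show that every small prenormal category, regular or not, embeds fully in a prenormal quasivariety, with finite limits and all existing cokernels preserved, and that the same holds for normal categories. Examples show that the predicate cannot be dropped and that varieties do not suffice.

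\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

To know whether a lemma about exact sequences holds in every abelian category, it is enough to test it on abelian groups. This is the content of the embedding theorems of Lubkin, Freyd and Mitchell (\cite{Lu,Fr,Mi}), and it tells us that the axioms miss no such lemma of the example on which they were modelled. Barr's theorem (\cite{Ba71,Ba86}) does the same for regular categories, with sets in place of abelian groups.

Mantovani and Messora (\cite{MM}) have recently introduced \emph{prenormal} categories, in which stability under pullback is required of normal epimorphisms rather than of regular ones. They also consider \emph{semi-prenormal} categories, in which only pullbacks along normal monomorphisms matter. Their guiding example is the category of commutative monoids, but the axioms are far more widely satisfied: groups, rings and preordered commutative monoids form prenormal categories, while pointed sets and all pointed homological categories in the sense of Grandis (\cite{Gr92,Gr13}) are semi-prenormal. Several classical results are derived from the axioms in \cite{MM}. One would like to know exactly which results follow, and whether a single concrete category is representative of them all. Barr's theorem gives no answer. These categories need not be regular, and even when they are, the underlying surjection of a morphism does not record whether it is a cokernel.

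We show that the guiding example is already representative. Every small semi-prenormal category has a faithful and conservative functor to commutative monoids, even idempotent ones, which preserves kernels and short exact sequences, and this property characterises semi-prenormality (Theorem~\ref{A}). Hence a diagram lemma holds in all semi-prenormal categories if and only if it holds for commutative monoids (Corollary~\ref{meta}). By \cite[Section~8]{MM}, semi-prenormality amounts to Noether's third isomorphism theorem together with the composability of normal epimorphisms, so these two facts imply every diagram lemma of commutative monoids. The same theorem characterises the pointed homological categories of Grandis, as those for which the functor can also preserve all cokernels. In particular it applies to every small Puppe-exact category. We also obtain a full embedding, in the manner of Mitchell, into commutative monoids with operators and a distinguished subset (Theorem~\ref{B}).

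The second part of the paper deals with finite limits, which a conservative functor to commutative monoids cannot be expected to preserve. We prove that every small prenormal category embeds fully in a prenormal quasivariety, with finite limits and all existing cokernels preserved (Theorem~\ref{C}). Quasivarieties are regular. Thus, although prenormality does not imply regularity, assuming regularity yields no new lemma about finite limits and cokernels. For normal categories the quasivariety is normal, and if fullness is not required one fixed quasivariety serves for all of them (Corollary~\ref{normal}). We work with pointed categories throughout, and we do not treat the non-pointed theory of \cite{MM}.

The closest antecedent of Theorem~\ref{A} is the \emph{transfer functor} of Grandis (\cite{Gr92,Gr13}), which sends an object to its lattice of normal subobjects. The pointed subobject functor of Z.~Janelidze (\cite{Jan}) is used for diagram chasing in a similar way. The transfer functor is neither faithful nor conservative: it identifies $1$ and $-1$ on an abelian group, and it inverts the inclusion of alternating groups $A_5\to A_6$. Our construction refines it in two ways. Normal subobjects are replaced by subnormal ones, in the sense of Wielandt, and each of them carries a set of morphisms defined on it. Homological algebra for idempotent commutative monoids is developed in \cite{CC}, and \cite{JST} shows that semimodules form a proto-exact category; Theorem~\ref{A} goes in the opposite direction, from the axioms to the monoids. Embedding theorems into essentially algebraic categories were obtained by Jacqmin for regular Mal'tsev categories and for other matrix conditions (\cite{Ja18,Ja20}). These assume regularity and concern finite limits and regular epimorphisms. Like them, Theorem~\ref{C} relies on Barr's method of projective covers in the pro-completion (\cite{Ba86}). What is new there is the control of cokernels in the target. We know of no earlier embedding theorem of this kind for normal, prenormal or semi-prenormal categories.

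\section{Preliminaries}

We first fix our terminology and collect the facts from \cite{MM} that we use.

\begin{notation}
Categories are locally small and, apart from $\Set$, pointed. Functors between pointed categories preserve zero objects. We write $gf$ for $f$ followed by $g$, and $\Eq(f)$ for the kernel pair of $f$. A pair $(k,q)$ is an \emph{exact sequence} if $k=\ker q$ and $q=\coker k$. We denote by $\CMon$ the category of commutative monoids, and by $\SLat$ the full subcategory of \emph{semilattices}, that is, of idempotent commutative monoids. A semilattice is ordered by $a\le b\iff a+b=b$, and we write $\dn b=\{a\mid a\le b\}$.
\end{notation}

Suppose that $\C$ has kernels and cokernels of kernels. The pullback of a normal monomorphism $\ker g$ along a morphism $f$ then exists, and is $\ker(gf)$. Every morphism has a \emph{canonical factorisation} $f=me$ with $e=\coker\ker f$, and $f$ is a normal epimorphism exactly when $m$ is invertible.

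\begin{definition}
A category with kernels and cokernels of kernels is:
\begin{enumerate}
\item \emph{semi-prenormal} if normal epimorphisms are stable under pullback along normal monomorphisms;
\item \emph{prenormal} if it has finite limits and normal epimorphisms are stable under all pullbacks;
\item \emph{Grandis-homological} if it is semi-prenormal, has all cokernels, and its normal monomorphisms are closed under composition.
\end{enumerate}
A \emph{normal} category (\cite{Jan}) is a pointed regular category whose regular epimorphisms are all normal.
\end{definition}

\begin{proposition}[{\cite[Sections 2, 4 and 8]{MM}}]\label{known}
\leavevmode
\begin{enumerate}
\item In a semi-prenormal category normal epimorphisms are closed under composition, and in a canonical factorisation $f=me$ the morphism $m$ has trivial kernel.
\item In a prenormal category a product of two normal epimorphisms is a normal epimorphism.
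\item The normal categories are the prenormal ones in which every morphism with trivial kernel is a monomorphism.
\item $\CMon$ is prenormal. The cokernel of a kernel $K\subseteq M$ is the quotient of $M$ by the congruence which relates $x$ and $y$ when $x+a=y+b$ for some $a,b\in K$.
\end{enumerate}
\end{proposition}

By the last item, the normal submonoids of $M$ are the submonoids $K$ such that $a\in K$ and $x+a\in K$ imply $x\in K$. So normal monomorphisms compose, and $\CMon$ is Grandis-homological. The subcategory $\SLat$ is closed under kernels and cokernels in $\CMon$.

\begin{remark}
In the pointed case, Grandis (\cite{Gr13}) asks for kernels and cokernels, for both normal monomorphisms and normal epimorphisms to compose, and for the following axiom. If $q$ is a normal epimorphism and $m$ is a normal monomorphism containing $\ker q$, then $qm$ is a normal epimorphism followed by a normal monomorphism. This agrees with the definition above. In one direction, use Proposition~\ref{known} and Lemma~\ref{corr} below. In the other, let $m$ be the pullback of a normal monomorphism $n$ along $q$. Then $(\coker n)q$ is a normal epimorphism with kernel $m$, so $qm$ and $n$ have the same cokernel. The normal monomorphism in the factorisation of $qm$ is therefore $n$, and the normal epimorphism is the pullback of $q$.
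\end{remark}

\begin{definition}
A functor between categories with kernels and cokernels of kernels is \emph{kernel-exact} if it preserves kernels and exact sequences. If the categories have finite limits and the functor preserves these too, it is \emph{exact}.
\end{definition}

Exact functors are the ones studied in \cite[Section~7]{MM}.

\begin{lemma}\label{reflect}
Let $F\colon\C\to\D$ be conservative and kernel-exact.
\begin{enumerate}
\item $F$ reflects zero morphisms, kernels, normal epimorphisms and exact sequences.
\item If $\D$ is semi-prenormal, so is $\C$. If $\D$ is prenormal and $F$ is exact, then $\C$ is prenormal.
\item If $\C$ has cokernels and $F$ preserves them, then $F$ reflects cokernels and normal monomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism is zero exactly when its kernel is invertible. Each of the other properties in (1) and (3) says that some composite is zero, or that some comparison morphism built from kernels and cokernels is invertible, or both. The functor preserves these comparisons and reflects their invertibility. For (2), note that $F$ preserves the relevant pullbacks, and that it preserves and reflects normal epimorphisms.
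\end{proof}

\section{The embedding theorems}

This section contains the statements and their consequences for diagram lemmas. The three theorems are proved in Sections~\ref{secA}, \ref{secB} and~\ref{secC} respectively.

\begin{theorem}\label{A}
Let $\C$ be a small category with kernels and cokernels of kernels. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\C$ is semi-prenormal;
\item there is a faithful, conservative, kernel-exact functor $\C\to\CMon$;
\item there is a faithful, conservative, kernel-exact functor $\C\to\SLat$.
\end{enumerate}
If these conditions hold and $\C$ has all cokernels, the functor can be chosen to preserve all cokernels if and only if $\C$ is Grandis-homological.
\end{theorem}

A full embedding requires some extra structure on the monoids.

\begin{definition}
Let $R$ be a set. A \emph{marked $R$-monoid} is a commutative monoid $M$ with an endomorphism $x\mapsto xr$ for each $r\in R$, and with a subset of \emph{marked} elements which contains $0$. Morphisms are the homomorphisms that commute with the operators and send marked elements to marked elements. For $\Sigma\subseteq R\times R$, we denote by $\Mk(R,\Sigma)$ the category of marked $R$-monoids satisfying
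\[
x\text{ marked and }xr=0\implies xr'=0\qquad\text{for all }(r,r')\in\Sigma .
\]
\end{definition}

\begin{theorem}\label{B}
Each category $\Mk(R,\Sigma)$ is prenormal. A small category $\C$ with kernels and cokernels of kernels is semi-prenormal if and only if, for some $R$ and $\Sigma$, there is a fully faithful kernel-exact functor $\C\to\Mk(R,\Sigma)$ preserving all the cokernels that exist in $\C$.
\end{theorem}

In the next statement, a \emph{quasivariety} is a category of finitary, possibly many-sorted, algebras defined by quasi-identities. Every quasivariety is complete, cocomplete and regular.

\begin{theorem}\label{C}
A small category $\C$ with finite limits and cokernels of kernels is prenormal if and only if there is a fully faithful exact functor from $\C$ to a prenormal quasivariety $\QQ$. The functor can be chosen to preserve all the cokernels that exist in $\C$, and $\QQ$ can be chosen normal if $\C$ is normal.
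\end{theorem}

\begin{definition}
Fix a small directed graph. A \emph{basic condition} on a diagram of that shape is one of the following: two parallel paths have the same composite; a path has zero composite; an arrow is invertible; an arrow is a normal epimorphism; $f$ is a kernel of $g$; $(f,g)$ is an exact sequence. A \emph{diagram lemma} is an implication between two sets of basic conditions.
\end{definition}

Kernels, cokernels of kernels and induced morphisms which are constructed in the course of a statement can simply be added to the graph. For instance, the third isomorphism theorem is a diagram lemma.

\begin{corollary}\label{meta}
\leavevmode
\begin{enumerate}
\item A diagram lemma holds in all semi-prenormal categories if and only if it holds in $\CMon$, if and only if it holds in $\SLat$.
\item Allow also the conditions `$g$ is a cokernel of $f$' and `$f$ is a normal monomorphism'. Then a lemma holds in all Grandis-homological categories if and only if it holds in $\CMon$.
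\item Allow the basic conditions and `$g$ is a cokernel of $f$'. Then a lemma that holds in all prenormal categories holds in all semi-prenormal categories.
\item Allow the conditions of (3) and `a finite cone is a limit'. Then a lemma that holds in all regular prenormal categories holds in all prenormal categories.
\end{enumerate}
\end{corollary}

\begin{proof}
A counterexample in a possibly large category lies in a small full subcategory closed under kernels and cokernels of kernels. We may require closure under all cokernels in case (2), and under finite limits in case (4). If the condition that fails is a universal property, we also include an object which witnesses the failure. By Lemma~\ref{reflect}, the subcategory satisfies the same axioms and the diagram is still a counterexample in it.

Now apply Theorem~\ref{A} in cases (1) and (2), Theorem~\ref{B} in case (3) and Theorem~\ref{C} in case (4). The functor obtained preserves the conditions in question. It also reflects them, by Lemma~\ref{reflect} and because fully faithful functors reflect limits and colimits. So it yields a counterexample in its target. The converse implications in (1) and (2) hold because $\CMon$ and $\SLat$ are Grandis-homological.
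\end{proof}

\section{Subnormal subobjects and commutative monoids}\label{secA}

In this section and the next, $\C$ is a small semi-prenormal category. We first construct a contravariant functor $G$ from $\C$ to semilattices, and then dualise it by taking ideals.

A subobject of $X$ is \emph{subnormal} if it is represented by a finite composite of normal monomorphisms. We write $\Sn(X)$ for the poset of these subobjects. Subnormal subobjects can be pulled back along any morphism $f\colon X\to Y$, one step at a time. We write $f^{-1}M$ for the pullback of $M\in\Sn(Y)$, which is again subnormal, and $f_M\colon f^{-1}M\to M$ for the projection. In particular $\Sn(X)$ has finite meets, and $f^{-1}$ preserves them.

\begin{lemma}\label{corr}
Let $q\colon X\to Q$ be a normal epimorphism with kernel $K$. For each $N\in\Sn(Q)$, the morphism $q_N$ is the cokernel of $K\to q^{-1}N$. The map $N\mapsto q^{-1}N$ is a bijection from $\Sn(Q)$ onto $\{M\in\Sn(X)\mid K\le M\}$, and normal subobjects correspond under it.
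\end{lemma}

\begin{proof}
By repeated use of semi-prenormality, $q_N$ is a normal epimorphism, and its kernel is $K$. Thus $N$, together with its morphism to $Q$, is recovered from $q^{-1}N$ as a cokernel. This proves injectivity.

Let $K\le M$, and choose a chain $X=M_0\ge\dots\ge M_n=M$ in which $M_{i+1}$ is the kernel of a morphism $g_i$ with domain $M_i$. Suppose that $M_i=q^{-1}N_i$ with $N_i\in\Sn(Q)$, as is the case for $i=0$. Since $g_i$ vanishes on $K$, we have $g_i=h\,q_{N_i}$ for some $h$, and then $M_{i+1}=q^{-1}(\ker h)$. Surjectivity follows by induction, and the case $n=1$ gives the last assertion.
\end{proof}

For an object $M$, let $O_M$ be the set of zero morphisms with domain $M$ and arbitrary codomain. We do not distinguish between a subobject and its representatives, and we transport sets of morphisms along the canonical isomorphisms.

\begin{definition}
Let $G(X)$ be the set of pairs $(M,T)$, where $M\in\Sn(X)$ and $T$ is a set of morphisms of $\C$ with domain $M$ such that $O_M\subseteq T$. Put
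\[
(M,T)+(M',T')=\bigl(M\wedge M',\;T|_{M\wedge M'}\cup T'|_{M\wedge M'}\bigr),
\]
where the bar denotes restriction. For $f\colon X\to Y$, define $f^*\colon G(Y)\to G(X)$ by
\[
f^*(M,T)=\bigl(f^{-1}M,\;\{tf_M\mid t\in T\}\bigr).
\]
\end{definition}

The set $G(X)$ is a semilattice with zero $(X,O_X)$, and $f\mapsto f^*$ is a contravariant functor to $\SLat$. Write $e_M=(M,O_M)$. Then $(M,T)\le e_K$ if and only if $K\le M$ and all members of $T$ vanish on $K$. In particular $e_0$ is the greatest element of $G(X)$. We also have $f^*e_M=e_{f^{-1}M}$, so that $f^*e_0=e_{\ker f}$.

\begin{lemma}\label{G}
\leavevmode
\begin{enumerate}
\item Let $k\colon K\to X$ be a normal monomorphism. There is a map $k_!\colon G(K)\to G(X)$, preserving binary sums, such that $k_!0=e_K$, $k^*k_!=1$ and $k_!k^*g=g+e_K$ for all $g\in G(X)$.
\item Let $q\colon X\to Q$ be a normal epimorphism with kernel $K$. Then $q^*$ is an isomorphism from $G(Q)$ onto $\dn e_K$.
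\item If $f,f'\colon X\to Y$ satisfy $f^*=f'^*$, then $f=f'$. If $f^*$ is bijective, then $f$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A subnormal subobject of $K$ is subnormal in $X$, so we can put $k_!(M,T)=(M,T)$. The identities are immediate from the definitions.

(2) By Lemma~\ref{corr}, the subobjects $q^{-1}N$ are exactly the subnormal subobjects containing $K$. By the same lemma, $t\mapsto tq_N$ is a bijection from the morphisms out of $N$ to the morphisms out of $q^{-1}N$ that vanish on $K$. Zero morphisms correspond under it.

(3) For a morphism $t$ with domain $Y$, put $\langle t\rangle=(Y,O_Y\cup\{t\})$. Then $f^*\langle t\rangle=\langle tf\rangle$, and parallel morphisms $t,t'$ with $\langle t\rangle=\langle t'\rangle$ are equal. The first claim follows from $f^*\langle1_Y\rangle=\langle f\rangle$.

Suppose that $f^*$ is bijective, and write $\langle1_X\rangle=f^*(M,T)$. Then $f^{-1}M=X$, so $f^*e_M=0$, and injectivity gives $M=Y$. Hence $tf=1_X$ for some $t\in T$. Finally $f^*\langle ft\rangle=\langle f\rangle=f^*\langle1_Y\rangle$, so $ft=1_Y$.
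\end{proof}

An \emph{ideal} of a semilattice is a downward closed submonoid. Let $F(X)$ be the set of ideals of $G(X)$. We make it a semilattice by putting $J+J'=J\cap J'$. Its zero is the whole of $G(X)$, its order is reverse inclusion, and its greatest element is $\top_X=\{0\}$. The formula
\[
F(f)(J)=\{g\in G(Y)\mid f^*g\in J\}\qquad(f\colon X\to Y)
\]
defines a functor $F\colon\C\to\SLat$, and $F(0)=0$. For a normal subobject $K$ of $X$, let $\kappa_K\in F(X)$ be the ideal $\dn e_K$. Note that $J\le\kappa_K$ if and only if $e_K\in J$.

\begin{proposition}\label{F}
\leavevmode
\begin{enumerate}
\item If $k\colon K\to X$ is the kernel of $f\colon X\to Y$, then $F(k)$ is injective, and its image is $\ker F(f)=\{J\mid J\le\kappa_K\}$. In particular $F(k)\top_K=\kappa_K$.
\item If $q\colon X\to Q$ is a normal epimorphism with kernel $K$, then $F(q)$ is surjective, and $F(q)J=F(q)J'$ if and only if $J+\kappa_K=J'+\kappa_K$.
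\item $F$ is faithful and conservative.
\end{enumerate}
In particular, $F$ is kernel-exact.
\end{proposition}

\begin{proof}
(1) The ideal $F(f)J$ is all of $G(Y)$ exactly when it contains $e_0$, that is, when $e_K\in J$. This identifies $\ker F(f)$. The map $F(k)$ is injective because $k^*$ is surjective, and every ideal in its image contains $e_K$ because $k^*e_K=0$. Conversely, let $e_K\in J$. Then $J'=k_!^{-1}(J)$ is an ideal of $G(K)$, and
\[
F(k)J'=\{g\mid k_!k^*g\in J\}=\{g\mid g+e_K\in J\}=J .
\]

(2) By Lemma~\ref{G}(2), we may identify $F(q)$ with the map $J\mapsto J\cap\dn e_K$ from the ideals of $G(X)$ to the ideals of $\dn e_K$. This map is surjective, and $J\cap\dn e_K=J+\kappa_K$.

(3) The element $f^*g$ is the least $h$ such that $g\in F(f)(\dn h)$. So $F(f)$ determines $f^*$, and hence $f$.

Suppose that $F(f)$ is bijective. By Lemma~\ref{G}(3), it suffices to show that $f^*$ is bijective. Let $f^*g=f^*g'$, and choose $J$ with $F(f)J=\dn g$. Then $f^*g'=f^*g\in J$, so $g'\le g$. By symmetry $g=g'$. Next let $h\in G(X)$, and let $J$ consist of the elements lying below some $f^*g$ with $f^*g\le h$. This is an ideal, and $F(f)J=F(f)(\dn h)$. Therefore $J=\dn h$, which gives $h\le f^*g\le h$ for some $g$.

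The last assertion follows from (1), (2) and Proposition~\ref{known}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Proposition~\ref{F} shows that (i) implies (iii). Clearly (iii) implies (ii), and (ii) implies (i) by Lemma~\ref{reflect}.

Suppose that $\C$ has cokernels. A functor as in (ii) which preserves them also preserves and reflects normal monomorphisms. As these compose in $\CMon$, they then compose in $\C$.

Conversely, suppose that normal monomorphisms compose in $\C$, so that every subnormal subobject is normal. Let $c$ be the cokernel of $f\colon X\to Y$, and let $N=\ker c$. This is the least normal subobject of $Y$ through which $f$ factors. We claim that $F(f)\top_X=\kappa_N$, that is, that $f^*g=0$ if and only if $g\le e_N$. One implication follows from $f^*e_N=0$. For the other, let $f^*(M,T)=0$. Then $f$ factors through $M$, and through $\ker t$ for each $t\in T$. All these subobjects are normal in $Y$, so they contain $N$. Thus $(M,T)\le e_N$, as claimed.

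A homomorphism $h$ from $F(Y)$ to a commutative monoid which kills the image of $F(f)$ therefore kills $\kappa_N$. For $J\le\kappa_N$ we get $h(J)=h(J+\kappa_N)=h(\kappa_N)=0$. So $h$ kills the kernel of the normal epimorphism $F(c)$, and factors uniquely through it. Hence $F(c)$ is the cokernel of $F(f)$.
\end{proof}

\section{Full embeddings: marked monoids}\label{secB}

We begin with the first assertion of Theorem~\ref{B}.

\begin{proposition}\label{Mk}
The category $\Mk(R,\Sigma)$ is prenormal. A morphism is a normal epimorphism if and only if it is a normal epimorphism in $\CMon$ and every marked element of its codomain is the image of a marked element.
\end{proposition}

\begin{proof}
Limits are formed as in $\CMon$, an element being marked when all its components are. Let $K$ be the kernel of $f\colon M\to M'$. The congruence of Proposition~\ref{known}(4) is compatible with the operators, and its zero class is $K$. In the quotient $M/K$, mark the images of the marked elements. If $x\in M$ is marked, $(r,r')\in\Sigma$ and $xr\in K$, then $f(x)r=0$. Hence $f(x)r'=0$, that is, $xr'\in K$. So $M/K$ lies in $\Mk(R,\Sigma)$, and it is the cokernel of $K$ there. This gives the description of normal epimorphisms. Both conditions in that description are stable under pullback.
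\end{proof}

The marked elements have to be numerous enough to lift along normal epimorphisms, and few enough to single out the morphisms of $\C$. We obtain them from the functor $F$ of Section~\ref{secA} by adjoining lifts. For a normal epimorphism $q\colon W\to Q$ with kernel $N$, Proposition~\ref{F}(2) allows us to define a function
\[
s_q\colon F(Q)\to F(W),\qquad s_q\bigl(F(q)a\bigr)=a+\kappa_N .
\]
It is monotone, $F(q)s_q=1$, and all its values lie above $\kappa_N$. Let $\Phi(A,X)$ be the set of all functions $F(A)\to F(X)$ of the form
\[
F(f_n)\,s_{q_n}\,F(f_{n-1})\cdots s_{q_1}\,F(f_0),\qquad n\ge0 .
\]
All these functions are monotone.

\begin{lemma}\label{Phi}
Let $\varphi\in\Phi(A,X)$.
\begin{enumerate}
\item If $\varphi(0)=0$, then $\varphi=F(f)$ for some $f\colon A\to X$.
\item If $k\colon K\to X$ is the kernel of $g$ and $F(g)\varphi=0$, then $\varphi=F(k)\varphi'$ for some $\varphi'\in\Phi(A,K)$.
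\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, (1) is trivial and (2) follows from the faithfulness of $F$. Otherwise write $\varphi=F(f)s_q\psi$, where $q\colon W\to Q$ has kernel $N$ and $\psi$ has a shorter expression. Observe that if a morphism $u$ with domain $W$ satisfies $F(u)s_q\psi(0)=0$, then $F(u)\kappa_N=0$. By Proposition~\ref{F}(1) and faithfulness, $u$ then vanishes on $N$, and so factors through $q$.

(1) The observation gives $f=f'q$. Hence $\varphi=F(f')\psi$, which has a shorter expression.

(2) The observation gives $gf=hq$, and then $F(h)\psi=F(gf)s_q\psi=0$. Let $v\colon Q'\to Q$ be the kernel of $h$. By induction, $\psi=F(v)\psi'$ with $\psi'\in\Phi(A,Q')$. Let $w\colon W'\to W$ be the kernel of $gf$, and write $fw=kf'$. The morphism $w$ is the pullback of $v$ along $q$, so $qw=vq'$, where $q'\colon W'\to Q'$ is a normal epimorphism with kernel $N$. The map $F(w)$ sends $\kappa_N\in F(W')$ to $\kappa_N\in F(W)$, since both are images of $\top_N$. For $a\in F(W')$ we obtain
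\[
F(w)s_{q'}F(q')a=F(w)a+\kappa_N=s_qF(q)F(w)a=s_qF(v)F(q')a .
\]
As $F(q')$ is surjective, $s_qF(v)=F(w)s_{q'}$. Therefore $\varphi=F(k)F(f')s_{q'}\psi'$.
\end{proof}

Let $I$ be the disjoint union of the sets $F(A)$, for $A$ an object of $\C$, and let $R$ be the set of partial functions from $I$ to $I$. Put $H(X)=F(X)^I$. For $x\in H(X)$ and $r\in R$, let $(xr)(i)$ be $x(r(i))$ if $r(i)$ is defined, and $0$ otherwise. For $\varphi\in\Phi(A,X)$, let $\hat\varphi\in H(X)$ be equal to $\varphi$ on $F(A)\subseteq I$ and to $0$ elsewhere. We mark the elements of the form $\hat\varphi$. Composition with $F(f)$ defines a morphism $H(f)$ of marked $R$-monoids. Finally, let $\Sigma$ consist of all the pairs $(r,r')$ whose implication holds in every $H(X)$. We obtain a functor $H\colon\C\to\Mk(R,\Sigma)$.

\begin{proof}[Proof of Theorem~\ref{B}]
The `if' part follows from Proposition~\ref{Mk} and Lemma~\ref{reflect}. For the converse we check the required properties of $H$.

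\emph{$H$ is kernel-exact.} On underlying monoids, $H$ preserves kernels by Proposition~\ref{F}(1), and the markings agree by Lemma~\ref{Phi}(2). Let $q$ be a normal epimorphism with kernel $K$, and let $\bar\kappa$ be the constant function with value $\kappa_K$. By Proposition~\ref{F}, $H(q)$ is surjective, $H(q)\bar\kappa=0$, and $H(q)x=H(q)y$ implies $x+\bar\kappa=y+\bar\kappa$. A marked element $\hat\varphi$ is the image of the marked element $\widehat{s_q\varphi}$. So $H(q)$ is a normal epimorphism.

\emph{$H$ is fully faithful.} Let $u_X\in H(X)$ be the marked element given by the identity of $F(X)$. Since $H(f)u_X$ determines $F(f)$, the functor $H$ is faithful. An element $x\in H(X)$ is a function $I\to F(X)\subseteq I$, so it can be regarded as an operator $r_x\in R$, and then $x=u_Xr_x$. For a morphism $h\colon H(X)\to H(Y)$ we deduce that
\[
h(x)=h(u_X)r_x=\varphi\circ x ,
\]
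where $\varphi$ is the restriction of $h(u_X)$ to $F(X)\subseteq I$. The element $h(u_X)$ is marked, so it is $\hat\psi$ for some $\psi\in\Phi(A,Y)$. Thus $\varphi=\psi$ if $A=X$, and $\varphi=0$ otherwise. In both cases $\varphi\in\Phi(X,Y)$. Taking $x=0$ shows that $\varphi(0)=0$. By Lemma~\ref{Phi}(1) we have $\varphi=F(f)$ for some $f$, and so $h=H(f)$.

\emph{$H$ preserves cokernels.} Let $c$ be a cokernel of $f\colon X\to Y$, and let $N=\ker c$. Put $a=F(f)\top_X$ and $b=\kappa_N$, both in $F(Y)$. Let $\bar a,\bar b\in H(Y)$ be the constant functions with these values. We claim that $(r_{\bar a},r_{\bar b})\in\Sigma$. This means that $\hat\varphi(a)=0$ implies $\hat\varphi(b)=0$, for all $\varphi\in\Phi(A,W)$. It is clear if $A\ne Y$. If $A=Y$, then $\varphi(0)\le\varphi(a)=0$, so $\varphi=F(g)$ for some $g$. From $F(gf)\top_X=0$ we get $gf=0$. So $g$ factors through $c$, and $\varphi(b)=0$.

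Now let $h\colon H(Y)\to M$ be a morphism of $\Mk(R,\Sigma)$ which kills the image of $H(f)$. Then $h(u_Y)$ is marked and $h(u_Y)r_{\bar a}=h(\bar a)=0$. By the claim, $h(\bar b)=h(u_Y)r_{\bar b}=0$. Each $x\in\ker H(c)$ satisfies $x+\bar b=\bar b$, so $h(x)=0$. Since $H(c)$ is a normal epimorphism, $h$ factors uniquely through it.
\end{proof}

\section{Finite limits: prenormal quasivarieties}\label{secC}

We now fix a small prenormal category $\C$. Let $\D=\Lex(\C,\Set)^{\mathrm{op}}$ be its pro-completion. We use the following standard facts (see \cite{AM,Ba86,JJ}).
\begin{itemize}
\item $\D$ is complete and cocomplete, and cofiltered limits commute with finite colimits in it.
\item $\C$ is a full subcategory of $\D$, and the inclusion preserves finite limits and all existing colimits. In particular $\D$ is pointed.
\item Every morphism from a cofiltered limit in $\D$ to an object of $\C$ factors through one of the projections.
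\item Every morphism, and every cospan, of $\D$ is a cofiltered limit of morphisms, respectively cospans, of $\C$.
\end{itemize}
The first lemma is a stability result of the type studied in \cite{JJ}. We give a direct proof.

\begin{lemma}\label{pro}
The category $\D$ is prenormal, and its normal epimorphisms are closed under cofiltered limits and products. If $\C$ is normal, so is $\D$.
\end{lemma}

\begin{proof}
Canonical factorisations are functorial, and they are preserved by the inclusion of $\C$ and by cofiltered limits. So cofiltered limits of normal epimorphisms are normal epimorphisms.

Let $q\colon X\to Y$ be a normal epimorphism and $g\colon Y'\to Y$ any morphism. Write this cospan as a cofiltered limit of cospans $(f_i\colon X_i\to Y_i,\ g_i\colon Y_i'\to Y_i)$ in $\C$. Let $f_i=m_ie_i$ be the canonical factorisations, with $m_i\colon Z_i\to Y_i$. Then $\lim m_i$ is invertible. The pullback of $q$ along $g$ is therefore the limit of the morphisms $X_i\times_{Y_i}Y_i'\to Z_i\times_{Y_i}Y'_i$. These are pullbacks of the $e_i$ in $\C$, so they are normal epimorphisms. Hence $\D$ is prenormal. The claim on products follows from Proposition~\ref{known}(2), since a product is a cofiltered limit of finite products.

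Suppose that $\C$ is normal, and let $f=\lim f_i$ have trivial kernel. In the same notation, $\lim e_i$ is invertible and each $m_i$ is a monomorphism. So $f$ is a monomorphism, and Proposition~\ref{known}(3) applies.
\end{proof}

Call an object $P$ of $\D$ \emph{projective} if $\Hom(P,-)$ sends the normal epimorphisms of $\C$ to surjections. Coproducts of projective objects are projective. The next lemma is a relative form of the construction of projective covers in \cite{Ba86}, obtained by the small object argument.

\begin{lemma}\label{cover}
Every morphism $a\colon A\to X$ in $\D$ with $A$ projective factors as $A\to P\to X$, where $P$ is projective and $P\to X$ is a normal epimorphism.
\end{lemma}

\begin{proof}
Put $X_0=X$ and $a_0=a$. Given $a_n\colon A\to X_n$, consider the set of all triples $(e,b,c)$, where $e\colon E\to B$ is a normal epimorphism of $\C$, and $b\colon X_n\to B$ and $c\colon A\to E$ satisfy $ec=ba_n$. Let $X_{n+1}\to X_n$ be the pullback of the product of the morphisms $e$ along the morphism with components $b$. It is a normal epimorphism, and the morphisms $c$ lift $a_n$ to $a_{n+1}\colon A\to X_{n+1}$.

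Let $P=\lim X_n$. Then $P\to X$ is a normal epimorphism by Lemma~\ref{pro}, and $a$ factors through it. Let $e\colon E\to B$ be a normal epimorphism of $\C$. A morphism $P\to B$ factors through some $b\colon X_n\to B$. Since $A$ is projective, $(e,b)$ extends to a triple as above. So the morphism lifts to $E$ by way of $X_{n+1}$.
\end{proof}

By countably many closure steps, we can now choose small full subcategories $\PP\subseteq\XX\subseteq\D$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $\XX$ contains $\C$ and is closed under finite limits.
\item $\PP$ consists of projective objects and is closed under finite coproducts.
\item Every $A\to X$ with $A\in\PP$ and $X\in\XX$ factors through a normal epimorphism $P\to X$ with $P\in\PP$.
\end{enumerate}
Taking $A=0$ in (P3), every $X\in\XX$ has a \emph{cover}, that is, a normal epimorphism $P\to X$ with $P\in\PP$. For each normal epimorphism $q\colon W\to X$ with $W\in\PP$ and $X\in\XX$, fix a cover of its kernel, and let $k_q\colon P_q\to W$ be the composite with the kernel inclusion. Then $q=\coker k_q$. Here and below, kernels, cokernels and normal epimorphisms in $\XX$ are understood in $\D$.

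A \emph{normal span} on $P\in\PP$ is a triple $(q,s,s')$, where $q\colon W\to P$ is a normal epimorphism with $W\in\PP$, and $s,s'$ are sections of $q$. We produce normal spans by the following construction.
\begin{itemize}
\item[($*$)] Let $p\colon V\to P$ be a normal epimorphism with sections $t,t'$, where $V\in\XX$ and $P\in\PP$. Applying (P3) to $[t,t']\colon P+P\to V$ gives $v\colon W\to V$ and a normal span $(q,s,s')$ with $q=pv$, $vs=t$ and $vs'=t'$.
\end{itemize}

An \emph{algebra} is a functor $M\colon\PP^{\mathrm{op}}\to\Set$ preserving finite products. Algebras form a pointed finitary variety, whose sorts are the objects of $\PP$. We write $xu$ for $M(u)(x)$, and we identify $M(P+P')$ with $M(P)\times M(P')$.

\begin{definition}
Let $\QQ$ be the quasivariety of the algebras which satisfy the following quasi-identities:
\begin{enumerate}[label=(Q\arabic*)]
\item $wk_q=0\implies w=wsq$, for each normal epimorphism $q$ between objects of $\PP$ and each section $s$ of $q$;
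\item $wa=0\implies wb=0$, for all morphisms $a,b$ of $\PP$ with the same codomain such that $(\coker a)\,b=0$.
\end{enumerate}
\end{definition}

Let $f\colon M\to N$ be a morphism of $\QQ$, with kernel $K$. Applying (Q1) in $N$ shows that, for $q$ and $s$ as there,
\begin{equation}\label{dagger}
wk_q\in K\iff f(w)=f(w)sq\iff wj\in K\text{ for all $j$ in $\PP$ with }qj=0 .
\end{equation}
For $x,x'\in M(P)$, write $x\approx x'$ if there are a normal span $(q\colon W\to P,s,s')$ and an element $w\in M(W)$ such that
\[
ws=x,\qquad ws'=x',\qquad wk_q\in K .
\]
We say that $w$ \emph{witnesses} $x\approx x'$. The relation $\approx$ is symmetric. Let $\theta_f$ be the equivalence relation that it generates on each sort.

\begin{proposition}\label{theta}
The relation $\theta_f$ is a congruence, $M/\theta_f$ lies in $\QQ$, and $M\to M/\theta_f$ is the cokernel of $K$ in $\QQ$.
\end{proposition}

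\begin{proof}
We proceed in four steps. In the first two, $w$ witnesses $x\approx x'$ through the normal span $(q\colon W\to P,s,s')$.

(a) \emph{$\theta_f$ is a congruence.} Let $u\colon P_1\to P$ be in $\PP$, and let $\pi_1,\pi_2$ be the projections of $W\times_PP_1$. Then $\pi_2$ is a normal epimorphism with sections $(su,1)$ and $(s'u,1)$. Construction ($*$) gives $v$ and a normal span $(q_1,s_1,s_1')$ on $P_1$. Since $q\pi_1vk_{q_1}=uq_1k_{q_1}=0$, we have $w\pi_1vk_{q_1}\in K$ by \eqref{dagger}. So $w\pi_1v$ witnesses $xu\approx x'u$.

Next let $z\in M(P')$. The morphism $q+1\colon W+P'\to P+P'$ is a pushout of $q$, hence a normal epimorphism, and it has sections $s+1$ and $s'+1$. The element $(w,z)$ satisfies the middle condition of \eqref{dagger}, so it witnesses $(x,z)\approx(x',z)$. The same holds in the other variable. It follows that $\theta_f$ is compatible with the morphisms of $\PP$, and that on $M(P+P')$ it is the product of its components on $M(P)$ and $M(P')$. This says that it is a congruence.

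(b) \emph{If a morphism $g\colon M\to N'$ of $\QQ$ kills $K$, then $\theta_f\subseteq\Eq(g)$.} Indeed $g(w)k_q=0$, so $g(w)=g(w)sq$ by (Q1). Hence $g(x')=g(w)sqs'=g(w)s=g(x)$.

(c) \emph{The zero class of $\theta_f$ is $K$.} It is contained in $K$, by (b) applied to $f$. Conversely, let $x\in K(P)$. The projection $\pi_1\colon P\times P\to P$ is a pullback of $P\to0$, so it is a normal epimorphism. Apply ($*$) to it and to the sections $(1,1)$ and $(1,0)$. The element $x\pi_2v$ lies in $K$, and it witnesses $x\approx0$.

(d) \emph{$M/\theta_f$ lies in $\QQ$.} Condition (Q2) follows from (c) and from (Q2) in $N$. For (Q1), let $q\colon W\to P$ be a normal epimorphism between objects of $\PP$ with a section $s$, and let $w\in M(W)$ satisfy $wk_q\in K$. Apply ($*$) to $\pi_1\colon W\times_PW\to W$ and to the sections $(1,1)$ and $(1,sq)$. This gives $v$ and a normal span $(q_1,s_1,s_1')$ on $W$. We have
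\[
q\pi_2vk_{q_1}=q\pi_1vk_{q_1}=qq_1k_{q_1}=0 .
\]
By \eqref{dagger}, the element $w\pi_2v$ therefore witnesses $w\approx wsq$.

The universal property now follows from (b) and (c).
\end{proof}

\begin{proposition}\label{Qpre}
A morphism $f$ of $\QQ$ is a normal epimorphism if and only if it is surjective on every sort and $\Eq(f)=\theta_f$. The category $\QQ$ is prenormal.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition~\ref{theta}. Let $f\colon M\to N$ be a normal epimorphism with kernel $K$, and let $f'\colon M\times_NN'\to N'$ be its pullback along $g\colon N'\to N$. Then $f'$ is surjective and its kernel is $K\times0$.

Let $(x,z)$ and $(x',z)$ be elements of the pullback. The elements $x$ and $x'$ are joined by a chain of $\approx$-steps, and $f$ sends every element of the chain to $g(z)$. So we may assume that $x\approx x'$, with witness $w$ and normal span $(q,s,s')$. By \eqref{dagger},
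\[
f(w)=f(w)sq=f(x)q=g(zq),
\]
so $(w,zq)$ belongs to the pullback. Moreover $(w,zq)k_q=(wk_q,0)\in K\times0$. Thus $(w,zq)$ witnesses $(x,z)\approx(x',z)$, and $\Eq(f')=\theta_{f'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The `if' part is Lemma~\ref{reflect}. For the converse, let $E(X)$ be the restriction of $\Hom_\D(-,X)$ to $\PP$. It satisfies (Q1) and (Q2), by the universal property of cokernels. So we have a functor $E\colon\C\to\QQ$, and it preserves finite limits.

\emph{$E$ is exact.} Let $e\colon X\to Y$ be a normal epimorphism of $\C$. Then $E(e)$ is surjective by (P2). Let $x,x'\colon P\to X$ satisfy $ex=ex'$, and form the pullback $X\times_YP$ of $e$ along $ex$. Its projection $\pi_2$ is a normal epimorphism with sections $(x,1)$ and $(x',1)$. Construction ($*$) gives $v$ and a normal span $(q,s,s')$. Since $e\pi_1vk_q=exqk_q=0$, the element $\pi_1v$ of $E(X)$ witnesses $x\approx x'$. So $E(e)$ is a normal epimorphism.

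\emph{$E$ is fully faithful.} Let $p\colon P\to X$ be a cover. It is an epimorphism, so $E$ is faithful. Let $\alpha\colon E(X)\to E(Y)$ be a morphism. We have $\alpha(p)k_p=\alpha(pk_p)=0$, so $\alpha(p)=fp$ for some $f\colon X\to Y$. Given $x\colon P_1\to X$, take a cover of $P\times_XP_1$, with components $u$ to $P$ and $e$ to $P_1$. Then $e$ is a composite of normal epimorphisms, and
\[
\alpha(x)e=\alpha(pu)=fpu=fxe .
\]
Hence $\alpha(x)=fx$.

\emph{$E$ preserves cokernels.} Let $c$ be a cokernel of $f\colon X\to Y$ in $\C$, and hence in $\D$. Let $h\colon E(Y)\to M$ be a morphism of $\QQ$ which kills the image of $E(f)$. Since $E(c)$ is a normal epimorphism, it suffices to show that $h(n)=0$ for each $n\in E(Y)$ with $cn=0$. By (P3), we have $n=pb$ for some cover $p\colon P\to Y$. Take a cover of $P\times_YX$, with components $a$ to $P$ and $x$ to $X$.

We claim that $cp$ is the cokernel of $a$. It is an epimorphism and $cpa=cfx=0$. If $ga=0$, then $g$ kills the projection $P\times_YX\to P$, through which $\ker p$ factors. So $g=g'p$. Then $g'fx=ga=0$, and $x$ is an epimorphism, so $g'$ factors through $c$. This proves the claim. Now $(\coker a)\,b=cn=0$ and $h(p)a=h(fx)=0$. By (Q2), $h(n)=h(p)b=0$.

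\emph{The normal case.} If $\C$ is normal, so is $\D$. Each codiagonal $\nabla\colon P+P\to P$ is a split epimorphism, and hence a normal one. For $M\in\QQ$ and $x,y\in M(P)$, put $d_P(x,y)=(x,y)k_\nabla$. By (Q1) and the equality $\nabla k_\nabla=0$,
\begin{equation}\label{d}
d_P(x,y)=0\iff x=y .
\end{equation}
So a morphism of $\QQ$ with trivial kernel is injective, and $\QQ$ is normal by Proposition~\ref{known}(3).
\end{proof}

For normal categories, the operations $d_P$ can be assembled into a single one. Let $\NN$ be the one-sorted quasivariety with a constant $0$ and a binary operation $d$, subject to
\[
d(x,x)=0,\qquad d(x,y)=0\implies x=y .
\]
Conditions of this form go back to Fichtner's description of $0$-regular varieties (\cite{Fi}). If $f$ and $g$ are morphisms of $\NN$ with the same domain and $g$ kills $\ker f$, then $\Eq(f)\subseteq\Eq(g)$. Hence $\NN$ is normal.

\begin{corollary}\label{normal}
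A small pointed regular category is normal if and only if it has a faithful and conservative functor to $\NN$ which preserves finite limits and regular epimorphisms.
\end{corollary}

\begin{proof}
Such a functor reflects inclusions between kernel pairs. So a regular epimorphism $f$ is the cokernel of its kernel, by the property of $\NN$ just noted.

Conversely, let $\C$ be normal. Choose an infinite set $\Lambda$ and an injection $j\colon\operatorname{ob}\PP\times\Lambda\to\Lambda$. Let $U(X)$ be the product of the sets $\Hom(P,X)$ over all $(P,\lambda)\in\operatorname{ob}\PP\times\Lambda$. Write $P^\sharp$ for the sort of the values of $d_P$. For $x,y\in U(X)$, let $d(x,y)$ have the coordinate $d_P(x_{P,\lambda},y_{P,\lambda})$ at the index $(P^\sharp,j(P,\lambda))$, and $0$ at all indices not of this form. By \eqref{d}, this makes $U$ a functor to $\NN$. It preserves finite limits, and it sends regular epimorphisms to surjections by (P2). It is faithful and conservative because $E$ is, and because all the sets $\Hom(P,X)$ are non-empty.
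\end{proof}

\section{Examples}

We first indicate the range of the theorems, and then show why they need different targets. Large categories are to be replaced by small full subcategories, as in the proof of Corollary~\ref{meta}.

\begin{example}
Puppe-exact categories, quasi-abelian categories, pointed sets and the parabelian categories of Mozgovoy (\cite{Mo}) are Grandis-homological. All of them therefore embed in $\CMon$ with kernels and cokernels preserved.

Semi-abelian categories, and the prenormal categories of non-unital semirings and of preordered or partially ordered commutative monoids (\cite[Section~2]{MM}), embed in $\CMon$ with kernels and exact sequences preserved. The last two are not regular, yet by Theorem~\ref{C} they embed fully and exactly in regular prenormal categories.
\end{example}

\begin{example}
Finite groups form a normal category in which normal monomorphisms do not compose. By Theorem~\ref{A}, no faithful, conservative, kernel-exact functor from finite groups to $\CMon$ preserves all cokernels.

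The marked elements cannot be omitted from Theorem~\ref{B} either. In a full subcategory of commutative monoids with operators, morphisms can be added and composition is bilinear. Every binary product in such a category is also a coproduct. This fails for finite groups, since two distinct transpositions of $S_3$ do not commute, and so do not come from a homomorphism $\mathbb Z/2\times\mathbb Z/2\to S_3$.
\end{example}

\begin{example}
Quasivarieties cannot be replaced by varieties in Theorem~\ref{C}, even for normal categories. In particular, the functor of Theorem~\ref{A} cannot in general preserve finite limits.

Consider the normal category of countable preordered groups (\cite{CMM}), written as pairs consisting of a group and its positive cone. Let $X=(\mathbb Z^2,\mathbb N^2)$, and let $f\colon X\to(\mathbb Z,\mathbb N)$ be addition. This is a normal epimorphism, and its kernel $K$ is the antidiagonal with the trivial cone. The underlying group of $\Eq(f)$ is $L=\{(u,v)\mid f(u)=f(v)\}$. Let $S$ be $L$ with the cone $\{(u,u)\mid u\in\mathbb N^2\}$. Then $S$ is an internal equivalence relation on $X$ which contains $K\times0$. The inclusion $S\to\Eq(f)$ is not invertible, because $((1,0),(0,1))$ is positive in $\Eq(f)$ but not in $S$.

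Let $E$ be an exact functor to a pointed, possibly many-sorted, variety. Then $E(S)$ is a congruence on $E(X)$, and the quotient by it kills $E(K)$. So this quotient factors through $E(f)$, which means that $E(S)$ contains $\Eq(E(f))=E(\Eq(f))$. Thus $E$ inverts $S\to\Eq(f)$, and is not conservative.
\end{example}

The table below collects the embeddings obtained. All of them are faithful and conservative, and `cokernels' refers to those that exist in the domain.

\begin{center}
\small
\begin{tabular}{|l|l|l|c|c|}
\hline
Small category & Target & Preserved & Full? & Result\\
\hline
semi-prenormal & $\CMon$ & kernels, exact sequences & No & \ref{A}\\
Grandis-homological & $\CMon$ & kernels, cokernels & No & \ref{A}\\
semi-prenormal & $\Mk(R,\Sigma)$ & kernels, cokernels & Yes & \ref{B}\\
prenormal & prenormal quasivariety & finite limits, cokernels & Yes & \ref{C}\\
normal & normal quasivariety & finite limits, cokernels & Yes & \ref{C}\\
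normal & $\NN$ & finite limits, exact sequences & No & \ref{normal}\\
\hline
\end{tabular}
\end{center}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\bibitem{AM} M.~Artin and B.~Mazur, \emph{Etale Homotopy}, Lecture Notes in Math. 100, Springer, 1969, Appendix.
\bibitem{Ba71} M.~Barr, Exact categories, in \emph{Exact Categories and Categories of Sheaves}, Lecture Notes in Math. 236, Springer, 1971, 1--120.
\bibitem{Ba86} M.~Barr, Representation of categories, \emph{J. Pure Appl. Algebra} 41 (1986), 113--137.
\bibitem{CMM} M.~M.~Clementino, N.~Martins-Ferreira and A.~Montoli, On the categorical behaviour of preordered groups, \emph{J. Pure Appl. Algebra} 223 (2019), 4226--4245.
\bibitem{CC} A.~Connes and C.~Consani, Homological algebra in characteristic one, \emph{Higher Structures} 3 (2019), 155--247.
\bibitem{Fi} K.~Fichtner, Varieties of universal algebras with ideals, \emph{Mat. Sbornik} 75 (1968), 445--453.
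\bibitem{Fr} P.~Freyd, \emph{Abelian Categories}, Harper and Row, 1964.
\bibitem{Gr92} M.~Grandis, On the categorical foundations of homological and homotopical algebra, \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 33 (1992), 135--175.
\bibitem{Gr13} M.~Grandis, \emph{Homological Algebra in Strongly Non-Abelian Settings}, World Scientific, 2013.
\bibitem{Ja18} P.-A.~Jacqmin, An embedding theorem for regular Mal'tsev categories, \emph{J. Pure Appl. Algebra} 222 (2018), 1049--1068.
\bibitem{Ja20} P.-A.~Jacqmin, Embedding theorems for Janelidze's matrix conditions, \emph{J. Pure Appl. Algebra} 224 (2020), 469--506.
\bibitem{JJ} P.-A.~Jacqmin and Z.~Janelidze, On stability of exactness properties under the pro-completion, \emph{Adv. Math.} 377 (2021), 107484.
\bibitem{Jan} Z.~Janelidze, The pointed subobject functor, $3\times3$ lemmas, and subtractivity of spans, \emph{Theory Appl. Categ.} 23 (2010), 221--242.
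\bibitem{JST} J.~Jun, M.~Szczesny and J.~Tolliver, Proto-exact categories of modules over semirings and hyperrings, arXiv:2202.01573.
\bibitem{Lu} S.~Lubkin, Imbedding of abelian categories, \emph{Trans. Amer. Math. Soc.} 97 (1960), 410--417.
\bibitem{MM} S.~Mantovani and M.~Messora, Prenormal categories, arXiv:2507.03459; accepted in \emph{Appl. Categ. Structures}.
\bibitem{Mi} B.~Mitchell, The full imbedding theorem, \emph{Amer. J. Math.} 86 (1964), 619--637.
\bibitem{Mo} S.~Mozgovoy, Proto-exact and parabelian categories, preprint, 2025.
\end{thebibliography}

\end{document}
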